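# Sketching the nuclear norm takes Θ(n²/log² n) measurements: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang recently proved that the number of linear measurements needed to estimate the nuclear norm of an $n\times n$ matrix within a factor $1\pm\varepsilon$ lies between $n^2/(\log n)^{A_\varepsilon}$ and $O_\varepsilon(n^2(\log\log n)^2/\log n)$. We give a short proof of both bounds, using two lemmas for each. The proof also closes the gap: the answer is $\Theta_\varepsilon(n^2/\log^2 n)$ for every fixed $0<\varepsilon<1$.

## 1. Introduction

The nuclear norm, or Schatten-1 norm, of a real matrix $A$ is the sum of its singular values, $\|A\|_*=\sum_i\sigma_i(A)$. A *linear sketch of dimension $k$* is a random linear map $\mathcal S:\mathbb R^{n\times n}\to\mathbb R^k$, chosen independently of the input, together with a measurable decoder that may depend on the same randomness.

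Let $k_\varepsilon(n)$ be the least dimension of a sketch with the following guarantee: for every fixed $A$, with probability at least $2/3$, the decoder maps $\mathcal S(A)$ to a number between $(1-\varepsilon)\|A\|_*$ and $(1+\varepsilon)\|A\|_*$. Measurements are exact real numbers, and decoding time is not counted.

### Previous results

Li, Nguyễn and Woodruff [7] proved an $\Omega(n)$ lower bound for constant-factor approximation. Li and Woodruff [8] obtained tight bounds for the operator norm and the even Schatten norms. For the nuclear norm, the best previous bounds known to us are those of Yang's main theorem [12, Theorem 1.1]: for every fixed $0<\varepsilon<1$ there are constants $A_\varepsilon,C_\varepsilon$ such that, for all sufficiently large $n$,

$$
\frac{n^2}{(\log n)^{A_\varepsilon}}\le k_\varepsilon(n)\le C_\varepsilon\frac{n^2\{\log\log(e^en)\}^2}{\log(en)}. \tag{1}
$$

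The optimal logarithmic factor is left open in [12, Section 6].

### What is new

We give a much shorter proof of the following stronger statement.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every fixed $0<\varepsilon<1$ and all sufficiently large $n$,*

$$
c\,(1-\varepsilon)^4\,\frac{n^2}{\log^2 n}\ \le\ k_\varepsilon(n)\ \le\ \frac{C}{\varepsilon^2}\,\frac{n^2}{\log^2 n}.
$$

In particular, (1) holds for every $0<\varepsilon<1$, with $C_\varepsilon=1$ and any $A_\varepsilon>2$. We do not treat the extensions in [12] to other Schatten exponents or to bit complexity.

**The upper bound** uses a single product $G^TAH$ with Gaussian $G,H$. Up to known factors, this product nearly preserves the first elementary symmetric polynomials of the squared singular values (Lemma 2). By analytic continuation, those numbers nearly determine the nuclear norm (Lemma 3). This replaces the multiscale head–tail decomposition in [12], together with its covariance concentration, stable-rank certificate, regression, polynomial approximation and cycle-variance bound.

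**The lower bound** uses a randomly rotated diagonal matrix times a Gaussian matrix. About $n/\log n$ diagonal entries equal $1$. The others are independent samples from one of two laws with matching moments (Lemma 4). We change these entries one at a time, and one Gaussian integral shows that each change is undetectable (Lemma 5). This replaces the rounding and Steinitz arguments in [12], as well as its moment-preserving path, Weingarten calculus, Poincaré inequality on the orthogonal group and Fisher-information estimates.

### Credit for ideas

Moment matching for nonsmooth functionals goes back to Lepski, Nemirovski and Spokoiny [6] and Cai and Low [3]. Its use for this problem, with Lagrange weights and random singular vectors, is due to Yang [12]. Related moment methods settle quantum spectrum estimation [1, 11].

Lemma 5 uses Ingster's second-moment method [5], which was applied to sketches in [7, 8]. Its model is the negatively spiked Wishart model, as in [2]. The expectation in Lemma 2 is an identity of the kind underlying finite free probability [9]. Polyanskiy, Suresh and Wu [10] used the three-lines theorem to analyze a different ill-posed estimation problem. No result of these papers is assumed below.

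### Conventions and quoted facts

Logarithms are natural. A *Gaussian matrix* has independent $N(0,1)$ entries. We write $d_{\rm TV}$ for the total variation distance between the laws of two random vectors. Besides textbook formulas, we use two classical facts.

**Hadamard's three-lines theorem.** Let $h$ be bounded and continuous on the strip $\alpha\le\operatorname{Re}\zeta\le\beta$ and holomorphic inside it. If $|h|\le1$ on the left edge and $|h|\le\eta$ on the right edge, then $|h(\theta)|\le\eta^{(\theta-\alpha)/(\beta-\alpha)}$ for $\alpha\le\theta\le\beta$.

**Gaussian singular values** [4, Theorem II.13]. For $m\le n$ and $x>0$, the $m$ singular values of an $m\times n$ Gaussian matrix all lie within $\sqrt m+x$ of $\sqrt n$, with probability at least $1-2e^{-x^2/2}$.

## 2. The upper bound

For a matrix $M$, let

$$
e_j(M)=\sum_{|S|=j}\ \prod_{i\in S}\sigma_i(M)^2,\qquad e_0(M)=1.
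$$

This is the sum of the principal $j\times j$ minors of $MM^T$, and $e_j(M)=e_j(M^T)$. Write $(s)_j=s(s-1)\cdots(s-j+1)$.

### 2.1 A Gaussian sketch preserves the $e_j$

**Lemma 2.** *Let $1\le j\le r$ and $s=2r+1$. Let $M$ be a fixed matrix with $n$ columns, and let $H$ be an $n\times s$ Gaussian matrix. Then*

$$
e_j(MH)=(s)_j\,e_j(M)\,R
$$

*for a positive random variable $R$ with $\mathbb E(\log R)^2\le 7j/r$.*

*Proof.* If $M$ has rank less than $j$, both sides vanish and we take $R=1$. Otherwise, by the singular value decomposition and the rotation invariance of $H$, we may assume that $M$ is diagonal. Let $H_S$ consist of the rows of $H$ indexed by $S$. Summing principal minors gives

$$
e_j(MH)=\sum_{|S|=j}\Big(\prod_{i\in S}\sigma_i(M)^2\Big)\det(H_SH_S^T).
$$

Hence $R$ is a convex combination of the variables $\det(H_SH_S^T)/(s)_j$.

By Gram–Schmidt on the rows, each determinant is a product of independent variables $\chi^2_s,\chi^2_{s-1},\dots,\chi^2_{s-j+1}$. Recall that $\mathbb E\chi^2_l=l$ and $\mathbb E(1/\chi^2_l)=1/(l-2)$. Thus $\mathbb ER=1$, and convexity of $1/x$ gives

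$$
\mathbb E\frac1R\le\prod_{l=s-j+1}^{s}\frac{l}{l-2}\le\Big(1+\frac2r\Big)^j\le e^{2j/r}\le1+\frac{7j}{r}.
$$

Now use $(\log R)^2\le 2\cosh(\log R)-2=R+1/R-2$. ∎

### 2.2 The first $e_j$ determine the nuclear norm

**Lemma 3.** *Let $1\le r\le n$ and $1/n\le\eta<1$. Suppose that $A,B\in\mathbb R^{n\times n}$ satisfy $\|B\|_*\le\|A\|_*$ and*

$$
(1+\eta)^{-j}e_j(B)\le e_j(A)\le(1+\eta)^je_j(B)\qquad(1\le j\le r).
$$

*Then*

$$
\|A\|_*-\|B\|_*\le\Big(2\eta+\frac2r+\frac{30\,n}{r\log(1/\eta)}\Big)\|A\|_*.
$$

*Proof.* We may assume $A\ne0$ and rescale both matrices by the same factor so that $\|A\|_*=r/6$. For $M\in\{A,B\}$ and $t>0$, put

$$
F_M(t)=\sum_{i=1}^n\log\Big(1+\frac{\sigma_i(M)^2}{t^2}\Big)=\log\sum_{j=0}^n\frac{e_j(M)}{t^{2j}}.
$$

Since $\int_0^\infty\log(1+\sigma^2/t^2)\,dt=\pi\sigma$, we have $\int_0^\infty F_M=\pi\|M\|_*$. It therefore suffices to bound the integral of $\Delta=F_A-F_B$.

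*The range $t\ge1$.* For $j>r$,

$$
e_j(M)\le\Big(\sum_{|S|=j}\prod_{i\in S}\sigma_i(M)\Big)^2\le\Big(\frac{\|M\|_*^j}{j!}\Big)^2\le\Big(\frac{er}{6j}\Big)^{2j}\le4^{-j}.
$$

So the terms with $j>r$ contribute at most $t^{-2}$ to $e^{F_M(t)}$. Applying the hypothesis to the other terms, and then Bernoulli's inequality, gives

$$
e^{F_A(t)}\le\prod_{i=1}^n\Big(1+(1+\eta)\frac{\sigma_i(B)^2}{t^2}\Big)+t^{-2}\le e^{(1+\eta)F_B(t)}+t^{-2}.
$$

As $F_B\ge0$, it follows that $F_A(t)\le(1+\eta)F_B(t)+t^{-2}$. The same holds with $A$ and $B$ exchanged, so

$$
|\Delta(t)|\le\eta\,\big(F_A(t)+F_B(t)\big)+t^{-2}\qquad(t\ge1).
$$

Also $F_M(t)\le r/6$ for $t\ge1$, because $\log(1+x^2)\le x$ for $x\ge0$. Therefore

$$
\int_1^\infty|\Delta|\le\frac{\pi\eta r}{3}+1,\qquad \sup_{t\ge1}|\Delta(t)|\le\frac{\eta r}{3}+1\le2\eta n. \tag{2}
$$

*The range $0<t<1$.* If $\operatorname{Re}t>0$, then $1+\sigma^2/t^2\notin(-\infty,0]$. Using principal logarithms, $\Delta$ thus extends holomorphically to the right half-plane, with $|\operatorname{Im}\Delta|<2\pi n$. Since $|\tanh z|<1$ when $|\operatorname{Im}z|<\pi/4$, the function

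$$
h(\zeta)=\tanh\frac{\Delta(\sin\zeta)}{8n}
$$

is holomorphic and bounded by $1$ on the strip $0<\operatorname{Re}\zeta<\pi$. Here we used $\operatorname{Re}\sin(x+iy)=\sin x\cosh y>0$ on this strip.

On the line $\operatorname{Re}\zeta=\pi/2$ we have $\sin\zeta\in[1,\infty)$, so $|h|\le\eta$ by (2). Apply the three-lines theorem on $\alpha\le\operatorname{Re}\zeta\le\pi/2$ and let $\alpha\downarrow0$. This gives $|h(\theta)|\le e^{-\lambda\theta}$ for $0<\theta<\pi/2$, where $\lambda=\frac2\pi\log(1/\eta)$. Taking $\theta=\arcsin t\ge t$, we obtain

$$
\int_0^1|\Delta|\le8n\int_0^\infty\operatorname{artanh}(e^{-\lambda t})\,dt=\frac{8n}{\lambda}\sum_{l=1,3,5,\dots}\frac1{l^2}=\frac{\pi^3n}{2\log(1/\eta)}. \tag{3}
$$

Add the integrals in (2) and (3), divide by $\pi\|A\|_*=\pi r/6$, and use $3\pi^2<30$. ∎

### 2.3 Proof of the upper bound in Theorem 1

Set

$$
r=\Big\lceil\frac{100\,n}{\varepsilon\log n}\Big\rceil,\qquad s=2r+1,\qquad\eta=n^{-1/3}.
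$$

For large $n$ we have $r\le n$. Draw independent $n\times s$ Gaussian matrices $G,H$ and store $Y=G^TAH$. This takes $s^2=O(\varepsilon^{-2}n^2/\log^2n)$ linear measurements.

Call $B\in\mathbb R^{n\times n}$ *consistent* with $Y$ if

$$
(1+\eta)^{-j/2}e_j(B)\le\frac{e_j(Y)}{(s)_j^2}\le(1+\eta)^{j/2}e_j(B)\qquad(1\le j\le r).
$$

The decoder outputs the least nuclear norm of a consistent matrix, or $0$ if there is none. The constraints are closed in $(Y,B)$ and nuclear-norm balls are compact, so the minimum is attained and the decoder is Borel measurable.

Apply Lemma 2 first to $A$ and $H$, and then, conditionally on $H$, to $(AH)^T$ and $G$. We get $e_j(Y)=(s)_j^2\,e_j(A)\,R_jR_j'$, where $\log R_j$ and $\log R_j'$ have second moments at most $7j/r$. The input $A$ is consistent provided that, for each $j\le r$, both logarithms have absolute value at most $\frac j4\log(1+\eta)$. By Markov's inequality, this fails with probability at most

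$$
2\sum_{j=1}^r\frac{7j/r}{\big(\frac j4\log(1+\eta)\big)^2}=O\Big(\frac{\log r}{r\eta^2}\Big)=o(1).
$$

If $A$ is consistent, then $A$ and a minimizer $B$ satisfy the hypotheses of Lemma 3. The relative error is then at most $2\eta+2/r+0.9\varepsilon$, which is less than $\varepsilon$ for large $n$. ∎

## 3. The lower bound

### 3.1 Two laws with matching moments

**Lemma 4.** *For $0<a<1$ and an integer $K\ge1$, there are finitely supported random variables $\xi_0,\xi_1$ with values in $(0,1]$ such that*

$$
\mathbb E\xi_0^{2l}=\mathbb E\xi_1^{2l}\quad(0\le l\le K),\qquad \mathbb E\xi_0\le\frac{2a^2}{K},\qquad \xi_1\ge\frac a{2K}\ \text{ always}.
$$

*Proof.* Let $J=\{1,3,\dots,2K-1\}$. For every polynomial $p$ of degree at most $K$, Lagrange interpolation gives

$$
p(a^2)=\sum_{j\in J\cup\{0\}}w_j\,p(j^2), \tag{4}
$$

where

$$
w_0=\prod_{i\in J}\Big(1-\frac{a^2}{i^2}\Big)>0,\qquad w_j=\frac{a^2}{j^2}\prod_{i\in J\setminus\{j\}}\frac{1-a^2/i^2}{1-j^2/i^2}\quad(j\in J).
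$$

Differentiating Euler's product $\cos(\pi x/2)=\prod_{i=1,3,5,\dots}(1-x^2/i^2)$ at $x=j\in J$ gives

$$
\prod_{i\text{ odd},\ i\ne j}\big|1-j^2/i^2\big|=\frac{\pi j}4.
$$

The factors with $i\notin J$ lie in $(0,1)$, so omitting them increases the product. Hence $|w_j|\le4a^2/(\pi j^3)$ for $j\in J$, and $\sum_{j\in J}j|w_j|\le\pi a^2/2$.

By (4), the positive measures

$$
\mu_0=\sum_{w_j>0}w_j\delta_j,\qquad\mu_1=\delta_a+\sum_{w_j<0}|w_j|\delta_j
$$

have the same moments of orders $0,2,\dots,2K$. Their common mass is at least $1$. Let $x_b$ have the law obtained by normalizing $\mu_b$. Then $\mathbb Ex_0\le\pi a^2/2$, and $x_1\ge a$ because $w_0>0$.

Set $\xi_b=\sqrt{x_b^2+a^4}/(2K)$. The even moments still match, $\xi_1\ge a/(2K)$, and $0<\xi_b\le(x_b+a^2)/(2K)\le1$. The last bound also gives $\mathbb E\xi_0\le 2a^2/K$. ∎

### 3.2 Rescaling one hidden direction

We need two elementary inequalities. First, if $\frac12\le\rho<1$ and all eigenvalues of a matrix $M$ lie in $[0,\rho]$, then

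$$
\det(I-M)^{-1/2}\le(1-\rho)^{-\operatorname{tr}M}. \tag{5}
$$

Indeed, concavity gives $\log(1-x)\ge(x/\rho)\log(1-\rho)\ge2x\log(1-\rho)$ on $[0,\rho]$.

Second, let $u$ be uniform on the unit sphere of $\mathbb R^r$, and let $q$ be a quadratic form with $0\le q\le r/4$ on that sphere. Then

$$
\mathbb Ee^{q(u)}\le e^{2\,\mathbb Eq(u)}. \tag{6}
$$

To see this, write $q(u)=u^TTu$ with $T$ symmetric, so that $\mathbb Eq(u)=\operatorname{tr}T/r$. Let $u=g/|g|$ with $g\sim N(0,I_r)$. Then $q(u)=\mathbb E[g^TTg/r\mid u]$, so Jensen's inequality and (5) give

$$
\mathbb Ee^{q(u)}\le\mathbb Ee^{g^TTg/r}=\det(I-2T/r)^{-1/2}\le2^{2\operatorname{tr}T/r}\le e^{2\,\mathbb Eq(u)}.
$$

**Lemma 5.** *Let $r\ge4$. Let $Z$ be an $r\times n$ Gaussian matrix, let $u$ be uniform on the unit sphere of $\mathbb R^r$, and let $\xi_0,\xi_1$ be as in Lemma 4, all independent. Put*

$$
M_b=\big(I-(1-\xi_b)uu^T\big)Z\qquad(b=0,1).
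$$

*For every linear map $L:\mathbb R^{r\times n}\to\mathbb R^k$ with $k\le r^2/32$,*

$$
d_{\rm TV}(LM_0,LM_1)\le\delta:=e^{-r^2/(64n)}+\Big((3/4)^K+\sqrt r\,(27/32)^{r/8}\Big)^{1/2}.
$$

*Proof.* Give $\mathbb R^{r\times n}$ the Frobenius inner product. After discarding redundant measurements and orthonormalizing the rest, we may assume $LL^*=I_k$. Let $\Pi_u$ be the orthogonal projection $M\mapsto uu^TM$ on $\mathbb R^{r\times n}$. It has rank $n$ and mean $\mathrm{Id}/r$. So the $k\times k$ matrix $W_u=L\Pi_uL^*$, whose entries are quadratic forms in $u$, satisfies

$$
0\preceq W_u\preceq I,\qquad\operatorname{tr}W_u\le n,\qquad\mathbb EW_u=I/r.
$$

Given $u$ and $\xi_b$, the vector $LM_b$ has law $N(0,I-\beta_bW_u)$, where $\beta_b=1-\xi_b^2\in[0,1)$.

*Step 1: discard unusual directions.* Let $\mathcal U=\{u:\operatorname{tr}W_u\le r/8\}$. Apply (6) to $q(u)=r\operatorname{tr}W_u/(4n)$ and use Markov's inequality:

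$$
\mathbb P(u\notin\mathcal U)\le\exp\Big(\frac k{2n}-\frac{r^2}{32n}\Big)\le e^{-r^2/(64n)}.
$$

Let $\varphi_P$ denote the density of $N(0,I-P)$, and set $p_b=\mathbb E[\mathbf 1_{u\in\mathcal U}\,\varphi_{\beta_bW_u}]$. Then

$$
d_{\rm TV}(LM_0,LM_1)\le e^{-r^2/(64n)}+\frac12\int|p_0-p_1|. \tag{7}
$$

*Step 2: cancel the matching moments.* For $0\preceq P,Q\prec I$, Gaussian integration gives

$$
\int\frac{\varphi_P\varphi_Q}{\varphi_0}=\det\Big[(I-P)\big((I-P)^{-1}+(I-Q)^{-1}-I\big)(I-Q)\Big]^{-1/2}=\det(I-PQ)^{-1/2}.
$$

Let $v$ be an independent copy of $u$, and expand

$$
\det(I-zW_uW_v)^{-1/2}=\sum_{l\ge0}c_l(u,v)\,z^l.
$$

The left side is the product of $(1-z\lambda)^{-1/2}$ over the eigenvalues $\lambda\in[0,1]$ of $W_uW_v$, so every $c_l$ is nonnegative. By Cauchy–Schwarz and the Gaussian integral,

$$
\Big(\int|p_0-p_1|\Big)^2\le\int\frac{(p_0-p_1)^2}{\varphi_0}=\sum_{l\ge0}\big(\mathbb E\beta_0^l-\mathbb E\beta_1^l\big)^2\;\mathbb E\big[\mathbf 1_{u,v\in\mathcal U}\,c_l(u,v)\big].
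$$

All these series converge absolutely, because $\beta_0$ and $\beta_1$ are bounded away from $1$. The squared moment difference is $0$ for $l\le K$ and at most $1$ otherwise. Therefore

$$
\Big(\int|p_0-p_1|\Big)^2\le\mathbb E\big[\mathbf 1_{u\in\mathcal U}\,\Psi(u,v)\big],\qquad\text{where }\Psi=\sum_{l>K}c_l. \tag{8}
$$

*Step 3: bound the tail of the series.* Fix $u\in\mathcal U$. Put $t=\langle u,v\rangle$ and $x=\operatorname{tr}(W_uW_v)$. Then $x$ is a quadratic form in $v$, with

$$
0\le x\le\operatorname{tr}W_u\le r/8,\qquad\mathbb E_vx=\operatorname{tr}W_u/r\le1/8.
$$

The largest eigenvalue of $uu^T+vv^T$ is $1+|t|$, so $W_u+W_v\preceq(1+|t|)I$. Consequently

$$
W_u^{1/2}W_vW_u^{1/2}\preceq(1+|t|)W_u-W_u^2\preceq\tfrac14(1+|t|)^2I.
$$

Thus the eigenvalues of $W_uW_v$ are at most $(1+|t|)^2/4$.

If $|t|\le1/2$, they are at most $9/16$. Evaluating the series at $z=4/3$ and using (5) with $\rho=3/4$ gives

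$$
\Psi\le(3/4)^K\det\big(I-\tfrac43W_uW_v\big)^{-1/2}\le(3/4)^K\,4^{4x/3}\le(3/4)^Ke^{2x}.
$$

By (6), $\mathbb E_ve^{2x}\le e^{1/2}<2$. So this range contributes at most $2(3/4)^K$ to $\mathbb E_v\Psi$.

If $1/2<|t|<1$, use (5) with $\rho=(1+t^2)/2\ge(1+|t|)^2/4$:

$$
\Psi\le\det(I-W_uW_v)^{-1/2}\le\Big(\frac2{1-t^2}\Big)^{r/8}.
$$

The density of $t$ is $\kappa_r(1-t^2)^{(r-3)/2}$, where $\kappa_r=\Gamma(\frac r2)/\big(\sqrt\pi\,\Gamma(\frac{r-1}2)\big)\le\sqrt r$. Since $r\ge4$, this range contributes at most

$$
\sqrt r\;2^{r/8}(3/4)^{3r/8-3/2}\le2\sqrt r\,(27/32)^{r/8}.
$$

Substitute the two contributions into (8), and then into (7). ∎

### 3.3 Proof of the lower bound in Theorem 1

Set

$$
a=\frac{1-\varepsilon}{720},\qquad K=\lceil8\log n\rceil,\qquad m=\lfloor n/4\rfloor,\qquad r=\lfloor a^2m/K\rfloor.
$$

Then $r\sim a^2n/(32\log n)$ and $(3/4)^{K/2}\le n^{-1.1}$. So $4\le r\le m$ for large $n$, and the bound in Lemma 5 is $\delta=o(1/n)$.

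For $b\in\{0,1\}$, let $D_b$ be the $m\times m$ diagonal matrix whose first $r-1$ entries equal $1$ and whose remaining entries $d_r,\dots,d_m$ are independent copies of $\xi_b$. The hard inputs are

$$
X_b=OD_bZ,
$$

where $O$ is an $m\times m$ Haar orthogonal matrix, $Z$ is an $m\times n$ Gaussian matrix, and the three factors are independent. We regard $m\times n$ matrices as $n\times n$ matrices by adding zero rows.

*The sketches are close.* Fix a linear map $\mathcal S$ with $k\le r^2/32$ outputs. Change the laws of $d_r,\dots,d_m$ from that of $\xi_0$ to that of $\xi_1$, one entry at a time. Consider the step that changes $d_i$. Write $D$ for the current diagonal matrix, and let $S=\{1,\dots,r-1,i\}$. Then

$$
ODZ=O_SD_SZ_S+O_{S^c}D_{S^c}Z_{S^c},
$$

where the subscripts select columns of $O$, diagonal blocks of $D$ and rows of $Z$.

Let $Q$ be an independent $r\times r$ Haar orthogonal matrix. Replacing $(O_S,Z_S)$ by $(O_SQ,Q^TZ_S)$ does not change the joint law of $(O,Z)$. Since $D_S=\operatorname{diag}(1,\dots,1,d_i)$, the matrix $ODZ$ has the same law as

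$$
O_S\big(I-(1-d_i)uu^T\big)Z_S+O_{S^c}D_{S^c}Z_{S^c},
$$

where $u$, the last column of $Q$, is uniform on the sphere.

Condition on $O$, $D_{S^c}$ and $Z_{S^c}$, which are independent of $(d_i,u,Z_S)$. The second summand becomes a fixed shift, and Lemma 5 applies to the linear map $L(M)=\mathcal S(O_SM)$. Averaging over the conditioning, this step changes the law of the sketch by at most $\delta$ in total variation. There are at most $n$ steps, so

$$
d_{\rm TV}\big(\mathcal S(X_0),\mathcal S(X_1)\big)\le n\delta=o(1), \tag{9}
$$

uniformly in $\mathcal S$.

*The norms are far apart.* With probability $1-o(1)$, all singular values of $Z$ lie in $[\sqrt n/3,\,2\sqrt n]$. On that event $\frac n9D_b^2\preceq D_bZZ^TD_b\preceq4nD_b^2$, and monotonicity of eigenvalues gives

$$
\frac{\sqrt n}3\operatorname{tr}D_b\le\|X_b\|_*\le2\sqrt n\operatorname{tr}D_b.
$$

By Lemma 4, $\operatorname{tr}D_1\ge am/(2K)$ always, while $\mathbb E\operatorname{tr}D_0\le r+2a^2m/K\le3a^2m/K$. By Markov's inequality, $\operatorname{tr}D_0\le30a^2m/K$ with probability at least $9/10$. With $\tau=am\sqrt n/(6K)$, it follows that

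$$
\mathbb P\big(\|X_1\|_*\ge\tau\big)\ge1-o(1),\qquad\mathbb P\big(\|X_0\|_*\le360a\tau\big)\ge\tfrac9{10}-o(1).
$$

Our choice of $a$ ensures that $(1+\varepsilon)\,360a\tau<(1-\varepsilon)\tau$.

*Conclusion.* Suppose that a valid sketch has dimension $k\le r^2/32$, and consider the event that its output is at least $(1-\varepsilon)\tau$. This event has probability at least $\frac23-o(1)$ on input $X_1$, and at most $\frac13+\frac1{10}+o(1)$ on input $X_0$. But (9), applied for each value of the sketch's randomness, shows that these probabilities differ by $o(1)$. This is a contradiction. Hence, for large $n$,

$$
k_\varepsilon(n)>\frac{r^2}{32}\ge c\,(1-\varepsilon)^4\frac{n^2}{\log^2n}.\qquad∎
$$
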